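\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\jj}{\mathfrak j}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\medskip{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}

\begin{document}

\begin{center}
{\large\bf Classification of irreducible weight modules\\
with a finite dimensional weight space over\\
generalized Virasoro and Witt algebras}
\end{center}
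\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be a generalized Virasoro algebra or a generalized Witt algebra, with an arbitrary index group $G$. We classify the irreducible weight $\g$-modules having at least one nonzero finite dimensional weight space. They are the irreducible quotients of the modules induced from an irreducible uniformly bounded module over the subalgebra indexed by a subgroup $G_0$, along a total order on $G/G_0$. When the Cartan subalgebra is finite dimensional, we also show that an irreducible weight module is uniformly bounded, or has support bounded above, or has infinite multiplicity at every point of its weight coset. This proves a conjecture of Mazorchuk and Zhao on mixed modules over the Witt algebras $W_n$.
\end{abstract}

\sect{\S1. Introduction}

Weight modules over the Virasoro algebra are basic objects in conformal field theory and in the theory of vertex algebras. They are also the model for the representation theory of larger Lie algebras of vector fields. We begin with the algebras introduced by Patera and Zassenhaus [PZ]. The symbols $\Z_+$ and $\N$ stand for the nonnegative and the positive integers.

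For a nonzero subgroup $G$ of $\C$, the {\bf generalized Virasoro algebra} $\Vir[G]$ has a basis formed by a central element $C$ and elements $d_x$, $x\in G$, with
$$[d_x,d_y]=(y-x)d_{x+y}+\delta_{x,-y}\frac{x^3-x}{12}C .$$
The Virasoro algebra is $\Vir=\Vir[\Z]$. The quotients $\Vir[G]/\C C$ and the Witt algebras $W_n=\mathrm{Der}\,\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ are examples of the {\bf generalized Witt algebras} $W[G,T]$ of [K] and [DZ] (see Definition 2.1).

A weight module is called a Harish-Chandra module if all its weight spaces are finite dimensional. The irreducible ones were classified by Mathieu [Ma] for $\Vir$, by Mazorchuk [M] for $\Vir[\Q]$, and by Su [S] and Lu and Zhao [LZ] for finitely generated $G$. Guo, Lu and Zhao [GLZ] settled the case of an arbitrary $G\subset\C$. They showed that, for $G\not\cong\Z$, a nontrivial module of this kind either belongs to the intermediate series or is one of the modules attached in [BZ] to a decomposition $G=G_0\oplus\Z b$. Later Billig and Futorny [BF] solved the problem for $W_n$, and L\"u and Xue [LX] solved it for all simple generalized Witt algebras.

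Much less is known if only one weight space is assumed to be finite dimensional. For $\Vir$, Mazorchuk and Zhao [MZ1] proved that no new irreducible modules appear. For other index groups new modules do appear, for instance the highest weight modules for a dense order [HWZ]. A module is called {\bf mixed} if both finite (possibly zero) and infinite multiplicities occur on one coset of $G$. Mazorchuk and Zhao [MZ2] obtained partial results on irreducible mixed $W_n$-modules. They conjectured that the support of such a module is never a full coset of $\Z^n$ and never $\Z^n\setminus\{0\}$.

In this paper we replace the Harish-Chandra condition by the existence of a single nonzero finite dimensional weight space, for all the algebras above. The irreducible modules with this property are exactly the modules $L(P,X)$ of Section 2, where $P$ is given by a subgroup $G_0$ and a total order on $G/G_0$, and $X$ is an irreducible uniformly bounded module over the subalgebra indexed by $G_0$ (Theorem 4.4). For $\Vir[G]$ this gives an explicit list, in which the modules of [GLZ] are those with $G/G_0$ cyclic (Theorem 4.7). We also treat a vanishing weight space whenever $\dim T<\infty$ (Theorem 4.5), and so prove the conjecture of [MZ2] (Corollary 4.6). The restriction on $T$ in Theorem 4.5 cannot be dropped.

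Section 2 contains the definitions and the results that we quote. In Section 3 we restrict a module to Virasoro subalgebras. The main tool is a lemma on tensor products of density modules, which we apply to the adjoint action on the enveloping algebra. Together with identities from [MZ1] it yields an inequality between three multiplicities. Together with the covering construction of [BF] it handles the weight $0$, where that inequality fails. In Section 4 we prove the classification, first for finitely generated $G$ and then in general. The passage to the general case follows the idea of [GLZ, Lemmas 3.1 and 3.2].

All vector spaces are complex, and orders on groups are always compatible with addition.

\sect{\S2. Modules over generalized Virasoro and Witt algebras}

\head{Definition 2.1.} {\it Let $T$ be a vector space, $G$ a nonzero additive subgroup of $T^*$, and $A=\bigoplus_{x\in G}\C t^x$ its group algebra. The {\bf generalized Witt algebra} $W[G,T]$ is $A\otimes T$ with the bracket}
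$$[t^x\p,t^y\p']=t^{x+y}\bigl(y(\p)\p'-x(\p')\p\bigr).$$

We do not require $G$ to separate the points of $T$. Throughout, $\g$ is either $W[G,T]$ or $\Vir[G]$. In the second case we put $T=\C d_0$ and $d_x=t^xd_0$. Let $\g_x=t^xT$ for $x\neq0$, and let $\g_0$ be $T$ or $T\oplus\C C$ respectively. For $S\subset G$ put $\g_S=\bigoplus_{x\in S}\g_x$. We say that $\g$ is of {\bf finite type} if $G$ is finitely generated and $\dim T<\infty$. For nonzero $x,y\in G$ the bracket formula gives
\begin{equation}
[\g_x,\g_y]=\g_{x+y}\ \text{ if }x\ne\pm y,\qquad [\g_x,\g_{-x}]\equiv T \pmod{\C C}.\tag{2.1}
\end{equation}

A {\bf weight module} is a module $V=\bigoplus_{\mu\in\La}V_\mu$, where $\La$ is a coset of $G$ in $T^*$, the space $T$ acts on $V_\mu$ by $\mu$, and $C$ acts by a scalar $c$. For $W[G,T]$ we put $c=0$. We write $\supp V=\{\mu\mid V_\mu\ne0\}$ and $V_S=\bigoplus_{\mu\in S}V_\mu$. The module is {\bf uniformly bounded} if $\sup_\mu\dim V_\mu<\infty$, and {\bf trivial} if $\g V=0$. It is {\bf cut} if $\supp V$ has an upper bound in $\La$ for some total order on $G$. We call $\la\in\La$ {\bf regular} if $(\la,c)\ne(0,0)$.

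For $\alpha,\beta\in\C$, the $\Vir[G]$-module $V(\alpha,\beta,G)$ has a basis $v_y$, $y\in\alpha+G$, with
$$Cv_y=0,\qquad d_xv_y=(y+\beta x)v_{x+y}.$$
Its nontrivial irreducible subquotient $V'(\alpha,\beta,G)$ is a {\bf module of intermediate series}. We call the $\Vir$-modules $V(\alpha,\beta,\Z)$ {\bf density modules}. The trivial irreducible $\Vir$-module and every $V'(\alpha,\beta,\Z)$ are quotients of density modules. We write $Q=V'(0,0,\Z)$. This module is isomorphic to its graded dual, so it embeds in the graded dual of $V(0,0,\Z)$.

More generally, $G\otimes_\Z T$ is a Lie algebra with $[x\otimes\p,y\otimes\p']=y(\p)\,x\otimes\p'-x(\p')\,y\otimes\p$. Let $M$ be a module over it, and write $\rho_\p(x)$ for the action of $x\otimes\p$. The {\bf tensor module} $\Gamma(M,\La)$ is the direct sum of copies $M(\mu)$ of $M$, $\mu\in\La$, with $c=0$ and
\begin{equation}
(t^x\p)\,m(\mu)=\bigl((\mu(\p)+\rho_\p(x))m\bigr)(\mu+x).\tag{2.2}
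\end{equation}
Let $E$ be the complex span of $G$. The element $x\otimes\p$ acts on $E$ by $y\mapsto y(\p)x$. If $\dim E<\infty$, then every finite dimensional irreducible $G\otimes_\Z T$-module factors through the resulting surjection onto $\mathfrak{gl}(E)$ ([LX, Lemma 3.2]).

A {\bf positive cone} is a subset $P\subset G$ such that $G=P\sqcup G_0\sqcup(-P)$ for a subgroup $G_0$, and $P+(P\cup G_0)\subset P$. Giving $P$ is the same as giving $G_0$ and a total order on $G/G_0$. We write $\mu\prec\nu$ if $\nu-\mu\in P$. Let $X$ be an irreducible weight $\g_{G_0}$-module, and let $\g_P$ act on it by zero. The module
$$U(\g)\otimes_{U(\g_{G_0}+\g_P)}X$$
has a unique irreducible quotient, which we denote by $L(P,X)$. If $P=\emptyset$, then $L(P,X)=X$. If $G_0=0$, then $\dim X=1$ and $L(P,X)$ is a {\bf highest weight module}. The module $L(P,X)$ is trivial exactly when $X$ is. By the PBW theorem, if $V$ is irreducible and $\mu$ is maximal in $\supp V$ for $\prec$, then $V_{\mu+G_0}$ is irreducible over $\g_{G_0}$ and $V\cong L(P,V_{\mu+G_0})$.

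We shall use the following four results.

\head{Theorem 2.2 ([Ma], [MP, Corollary III.3]).} {\it An irreducible Harish-Chandra $\Vir$-module has a highest weight, has a lowest weight, or is of intermediate series. Nontrivial irreducible highest or lowest weight $\Vir$-modules are not uniformly bounded.}

\medskip
Hence a nonzero weight $\Vir$-module with multiplicities at most $D$ has $c=0$ and length at most $2D$. Its composition factors are trivial or of intermediate series.

\head{Theorem 2.3 ([MZ1, Theorem 1]).} {\it An irreducible weight $\Vir$-module with $\dim V_\la<\infty$ for some $\la\in\La$ is a Harish-Chandra module.}

\head{Theorem 2.4 ([BF, Corollary 3.4]).} {\it For every $D$ there is an $m$ with the following property. On any weight $\Vir$-module with multiplicities at most $D$, and for any $s\in\Z$, the operator $d_kd_{s-k}$ is a polynomial in $k$ of degree less than $m$.}

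\head{Theorem 2.5 ([GLZ, Theorem 3.3], [BZ, Theorem 3.1]).} {\it A nontrivial irreducible uniformly bounded $\Vir[G]$-module is of intermediate series. If $G_0\neq0$ and $G/G_0\cong\Z$, then $L(P,V'(\alpha,\beta,G_0))$ is a Harish-Chandra $\Vir[G]$-module.}

\medskip
We need two consequences of Theorem 2.2. The level $k$ of a $\Vir$-module of highest weight $h$ is its weight space of weight $h-k$.

\head{Lemma 2.6.} {\it For each $D\in\Z_+$ there is $\kappa(D)\in\N$ such that, in every nontrivial irreducible highest weight $\Vir$-module, all levels $k\ge\kappa(D)$ have dimension greater than $D$.}

\pf We have $[d_{-1},d_k]=(k+1)d_{k-1}$, and each vector is killed by $d_k$ for large $k$. So a vector killed by $d_{-1}$ is killed by all $d_k$ with $k\geq1$. Thus $d_{-1}$ is injective on the levels $k\ge1$.

Let $Z_k$ be the set of pairs $(h,c)\in\C^2$ for which level $k$ of the irreducible module has dimension at most $D$. This dimension is the rank of the Shapovalov form, so $Z_k$ is Zariski closed. The chain $Z_1\supset Z_2\supset\cdots$ therefore stabilizes. Its intersection is $\{(0,0)\}$ by Theorem 2.2. \qed

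\medskip
For $0\ne b\in G$, choose $\p\in T$ with $b(\p)=1$ and put
$$e_k=t^{kb}\p\quad(k\ne0),\qquad e_0=\tfrac12[e_{-1},e_1].$$
These elements, together with $C$ if it is present, span a subalgebra $\Vir_b$. It is an image of $\Vir$ under $d_k\mapsto e_k$ (and $C\mapsto bC$ when $\g=\Vir[G]$). Replacing $(b,\p)$ by $(-b,-\p)$ replaces $e_k$ by $-e_{-k}$. Each {\bf line} $V_{\mu+\Z b}$ is a weight $\Vir_b$-module. The eigenvalue $h(\mu)$ of $e_0$ on $V_\mu$ is $\mu(\p)$ if $c=0$, and is $\mu/b+(1-b^2)c/(24b)$ for $\Vir[G]$.

\head{Lemma 2.7.} (a) {\it A nontrivial irreducible uniformly bounded $\g$-module $V$ has $c=0$, and all $V_\mu$ with $\mu\in\La\setminus\{0\}$ have the same positive dimension.}

(b) {\it Let $X$ be nontrivial and uniformly bounded, and let $\mu\in\supp X$. Then $\supp L(P,X)$ is a cofinite subset of $\mu+(G_0\cup-P)$.}

\pf (a) Let $\mu,\nu\in\La$ be distinct and nonzero. Apply Theorem 2.2 to the line through them, taking $b=\mu-\nu$ and $\mu(\p)\nu(\p)\ne0$. The common dimension is positive because a module with only one weight is trivial.

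(b) Suppose $c=0$. We may assume $\mu\ne0$. For $x\in P$ we have $\g_x\g_{-x}X_\mu=TX_\mu\ne0$ by (2.1), so $\mu-x$ is a weight. If $G_0\neq0$, part (a) deals with $\mu+G_0$. Suppose $c\ne0$. Then $G_0=0$ by (a), and $[d_x,d_{-x}]$ kills $X$ for at most two nonzero $x$. \qed

\sect{\S3. Restriction to Virasoro subalgebras}

We begin with a lemma on density modules, in which we write $e_k$ for the basis of $\Vir$. Finiteness properties of such tensor products were studied in [FF] and [FKK]. We need a bound that is uniform in all the parameters.

\head{Lemma 3.1.} {\it Let $Y=F_1\otimes\cdots\otimes F_n$ be a tensor product of density modules.}

(a) {\it For every $r\in\N$ we have $e_0Y\subset\sum_{k\ge r}e_kY$.}

(b) {\it We have $\dim Y/\Vir\,Y\le\gamma_n$, where $\gamma_n=(4n^2+1)^n$.}

\pf (a) Let $F_i=V(\alpha_i,\beta_i,\Z)$. On the $i$-th factor, let $H_i$ be the action of $e_0$, and let $z_i$ be the shift $v_y\mapsto v_{y+1}$. Then
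$$e_k=\sum_i\bigl(H_i+(\beta_i-1)k\bigr)z_i^k.$$
Write $\prod_i(1-sz_i^{-1})^2=\sum_{j=0}^{2n}p_js^j$. Then $p_0=1$, and $p_j$ is a homogeneous polynomial of degree $j$ in the $z_i^{-1}$. Each $z_i$ is a double root, so $\sum_jz_i^jp_j=\sum_jjz_i^jp_j=0$. Hence, as operators on $Y$,
\begin{equation}
\sum_{j=0}^{2n}e_{k+j}\,p_j=0\qquad(k\in\Z).\tag{3.1}
\end{equation}
Thus $e_kY\subset\sum_{j>k}e_jY$, and (a) follows by iteration.

(b) The space $Y$ has the basis $v_y=v_{y_1}\otimes\cdots\otimes v_{y_n}$. If $\sum y_i\ne0$, then $v_y\in e_0Y$. Suppose that $\sum y_i=0$, and put $r_i=\mathrm{Re}\,y_i$ and $\|y\|=\sum r_i^2$.

Assume that $\{1,\dots,n\}$ splits into nonempty sets $I,J$ with $r_i-r_j>2n$ for all $i\in I$, $j\in J$. Then $\sigma=\sum_{i\in I}y_i$ has positive real part. Write $e_k=e_k^I+e_k^J$ according to the two groups of factors. Identity (3.1) for the factors in $I$ gives
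$$\sigma v_y=-\sum_{k=1}^{2|I|}e_k^Ip_kv_y\equiv\sum_{k=1}^{2|I|}e_k^Jp_kv_y\pmod{\Vir\,Y}.$$
A basis vector $v_{y'}$ on the right arises by lowering the $y_i$, $i\in I$, by integers $a_i\ge0$ with sum $k$, and raising one $y_j$, $j\in J$, by $k$. Therefore
$$\|y'\|-\|y\|=k^2+\sum_{i\in I}a_i^2-2\sum_{i\in I}a_i(r_i-r_j)<2k^2-4nk<0 .$$
Only finitely many $y$ have $\|y\|$ below a given bound. By induction, $Y/\Vir\,Y$ is spanned by the $v_y$ with $\sum y_i=0$ that admit no such splitting. These satisfy $|r_i|\le2n^2$ for all $i$. \qed

\medskip
From now on, {\bf $V$ is an irreducible weight $\g$-module}. Fix $b$ and $\p$ as in Section 2. A nonzero weight vector is {\bf singular} if it is killed by $e_k$ for all large $k$. A nonzero weight vector killed by $e_k$ and $e_{k+1}$ for one $k\ge1$ is singular, since these two elements generate all $e_j$ with $j$ large.

\head{Lemma 3.2.} (a) {\it If $V_\mu$ contains a singular vector, then}
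\begin{equation}
V_\nu=e_1V_{\nu-b}+e_2V_{\nu-2b}\tag{3.2}
\end{equation}
{\it whenever $h(\nu)\ne h(\mu)$.}

(b) {\it If some line of $V$ contains a nonzero uniformly bounded $\Vir_b$-submodule, then} (3.2) {\it holds whenever $h(\nu)\ne0$.}

(c) {\it If there is a nonzero $\Vir_b$-homomorphism $V\to Q$, then $V_\mu$ contains no singular vector unless $h(\mu)=0$.}

\pf Let $U=U(\g)/(C-c)$, with the adjoint action of $\Vir_b$. Let $\eta=t^y\p'$, where $\p'=\p$ or $b(\p')=0$, and put $\eta_j=t^{jb}\eta$. In $W[G,T]$ we have
\begin{equation}
[e_l,\eta_j]=(y(\p)+j+\beta l)\eta_{j+l},\qquad\beta=-1\text{ or }0\text{ respectively}.\tag{3.3}
\end{equation}
So $W[G,T]$ is a direct sum of density modules.

Consider the following property of an $e_0$-diagonalizable module $Y$: every eigenvector of $e_0$ with nonzero eigenvalue lies in $\sum_{k\ge r}e_kY$ for all $r$. It passes to sums, quotients and extensions. By Lemma 3.1(a) and the PBW filtration, it holds for $U$, and for $U\otimes F$ with $F$ any density module.

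(a) Let $v\in V_\mu$ be nonzero and killed by all $e_k$ with $k\ge r\ge1$. Each vector of $V_\nu$ is $uv$ for some $u\in U$ of weight $\nu-\mu$. We can write $u=\sum_{k\ge r}[e_k,u_k]$. Then $uv=\sum e_ku_kv\in e_1V+e_2V$, and (3.2) follows by taking weight components.

(b) The given submodule contains an irreducible one, so there is a nonzero homomorphism from a density module $F$ to $V$. Then $V$ is a quotient of $U\otimes F$, and so has the property above.

(c) There is a nonzero invariant pairing of $V$ with $F=V(0,0,\Z)$. Let $v\in V_\mu$ be singular, and put $\Phi(u\otimes f)=\langle uv,f\rangle$. Then $\Phi\ne0$, and
$$\Phi\bigl(e_k(u\otimes f)\bigr)=-\langle ue_kv,f\rangle .$$
Taking $k$ large shows that $\Phi$ vanishes on the eigenspaces of $e_0$ with nonzero eigenvalue. Taking $k=0$ shows that it vanishes on those with eigenvalue different from $-h(\mu)$. Hence $h(\mu)=0$. \qed

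\medskip
Part (a) of the next lemma is contained in [MZ1, Lemmas 2 and 3]. Part (b) sharpens the argument of [MZ1, Lemma 5].

\head{Lemma 3.3.} {\it Let $v$ be a vector in a $\Vir$-module with $e_0v=(h-1)v$ and $e_1v=e_{-1}e_2v=0$.}

(a) {\it If $h\notin\{0,1,-1\}$, then $e_2v=0$.}

(b) {\it If $h=c=0$, $e_1e_{-2}e_2v=0$ and $e_2v\ne0$, then $e_2v$ generates a submodule isomorphic to $Q$.}

\pf (a) Put $\omega=e_1^3-6e_2e_1+6e_3$. Direct computation gives $\omega e_2\in U(\Vir)e_1$ and
$$e_{-1}^3\omega\equiv48e_0(e_0-1)(e_0-2)\pmod{U(\Vir)e_{-1}}.$$
Applying this to $e_2v$, we obtain $(h+1)h(h-1)e_2v=0$.

(b) Put $u_{-1}=v$, $u_0=0$, $u_j=-e_{j+1}v$ for $j\ge1$, and $u_{j-1}=j^{-1}e_{-1}u_j$ for $j\le-1$. We claim that
\begin{equation}
e_ku_j=ju_{j+k}\qquad(j\in\Z,\ k\ge-1).\tag{3.4}
\end{equation}
From $e_1v=0$ we get $e_1u_j=ju_{j+1}$ for $j\ge1$. Since $e_{-1}u_1=0$, induction gives $e_{-1}u_j=ju_{j-1}$ for $j\geq1$. So (3.4) holds for $k=-1$. It holds for $j=0,-1$ by definition. For $j<0\le k$, downward induction on $j$ gives
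$$je_ku_{j-1}=e_{-1}e_ku_j-(k+1)e_{k-1}u_j=j(j-1)u_{j+k-1},$$
which proves (3.4) for all $j<0$. For $j>0$ and $k\ge0$, choose $i<-k$ and put $l=j-i$. Then
\begin{equation}
ie_ku_j=e_ke_lu_i=e_le_ku_i+(l-k)e_{k+l}u_i=ij\,u_{j+k}.\tag{3.5}
\end{equation}
This proves (3.4).

We also have $e_{-1}u_1=e_1e_{-2}u_1=0$. Apply the same argument to $u_1$, after the substitution $e_k\mapsto-e_{-k}$. We obtain vectors $u'_j$ with $u'_1=u_1$, $u'_0=0$ and $e_ku'_j=ju'_{j+k}$ for $k\le1$. The action of $e_1$ shows that $u'_j=u_j$ for $j>0$. So $e_ku'_j=ju'_{j+k}$ for all $k$ when $j>0$. For $j<0$ and $k\ge2$, the same formula follows from the computation (3.5) with $i=1$. Thus the $u'_j$ span a copy of $Q$. \qed

\medskip
We call $b\ne0$ {\bf exceptional} for $\la\in\La$ if $h(\la)\in\{0,1,-1\}$ for every choice of $\p$. A regular $\la$ has only finitely many exceptional elements. Indeed, if $c=0$ they lie in $\{\pm\la\}$, and if $c\ne0$ they are roots of three quadratic equations.

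\head{Lemma 3.4.} {\it If $b\neq0$ is not exceptional for $\la$, then}
$$\min\{\dim V_{\la-b},\ \dim V_{\la+b}\}\le3\dim V_\la .$$

\pf We may assume $D=\dim V_\la<\infty$. The common kernel $Z$ of $e_1$ and $e_{-1}e_2$ on $V_{\la-b}$ has codimension at most $2D$. If $Z=0$, we are done. By Lemma 3.3(a), $e_2Z=0$. So if $Z\ne0$, it contains a singular vector, and Lemma 3.2(a) gives $V_{\la+b}=e_1V_\la+e_2V_{\la-b}$. This space has dimension at most $D+2D$. \qed

\medskip
Lemma 3.4 gives no information when $\la$ is not regular. The rest of this section deals with the following situation:
\begin{equation}
c=0,\quad\La=G,\quad\dim V_0<\infty,\quad\dim V_x=\infty\ \text{ for all }x\ne0.\tag{Z}
\end{equation}

\head{Lemma 3.5.} {\it Assume} (Z). {\it For any $b$ and $\p$, the line $N=V_{\Z b}$ has a uniformly bounded $\Vir_b$-submodule $N'$ such that $N/N'$ is a direct sum of copies of $Q$. Moreover, $V_b=e_1V_0+e_2V_{-b}$, and no nonzero vector of $V_b$ is killed by both $e_{-1}$ and $e_{-2}$.}

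\pf The map $e_2:V_{-b}\to V_b$ has infinite rank. Otherwise $V_{-b}$ would contain a nonzero vector killed by $e_1$ and $e_2$, and $V_b$ would be finite dimensional by Lemma 3.2(a).

Let $N^*$ be the graded dual of $N$. The element $e_0$ acts on $V_b^*$ by $-1$. Let $\Psi\subset V_b^*$ be the common kernel of $e_1$, $e_{-1}e_2$ and $e_1e_{-2}e_2$. These three maps take values in $V_0^*$, so $\Psi$ has finite codimension, and hence $e_2\Psi\ne0$. By Lemma 3.3(b), $e_2\Psi$ generates a nonzero submodule $S\subset N^*$ which is a direct sum of copies of $Q$.

Let $N'\subset N$ be the annihilator of $S$. Then $N/N'$ is nonzero and embeds in the graded dual of $S$. So it is a nonzero direct sum of copies of $Q$. In particular Lemma 3.2(c) applies, both to $(b,\p)$ and to $(-b,-\p)$. This gives the last assertion.

The space $e_2N'_{-b}$ is annihilated by $\Psi$, so it is finite dimensional. Since $e_1$ and $e_2$ have zero common kernel on $V_{-b}$, it follows that $\dim N'_{-b}<\infty$. For $k\ne0,-1$, the map
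$$(e_{-k},e_{-k-1}):N'_{kb}\longrightarrow N'_0\oplus N'_{-b}$$
is injective by Lemma 3.2(c). Hence $N'$ is uniformly bounded. Finally, the preimage in $N$ of one copy of $Q$ is a nonzero uniformly bounded submodule, so Lemma 3.2(b) gives the formula for $V_b$. \qed

\medskip
If $\g$ is of finite type, the group generated by $\La$ is countable. We then fix $\p_0\in T$ such that $\mu\mapsto\mu(\p_0)$ is injective on this group, and put $d_x=t^x\p_0$. From now on we take $\p=\p_0/b(\p_0)$ in the definition of $\Vir_b$, except when we choose $\p$ to apply Lemma 3.3(a).

\head{Lemma 3.6.} {\it Let $\g$ be of finite type and assume} (Z). {\it For each $b\neq0$ there is a $D$ such that every line $V_{p+\Z b}$ is a sum of $\Vir_b$-submodules with multiplicities at most $D$.}

\pf Keep the notation of Lemma 3.5. Let $D'$ bound the multiplicities of $N'$, and let $l-1$ be the length of $N'$. The preimages $Y\subset N$ of the irreducible submodules of $N/N'$ have length $l$ and multiplicities at most $D'+1$, and their sum is $N$.

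Now let $p\notin\Z b$. Let $F$ and $F'$ be the spans of the $d_x$ with $x\in p+\Z b$ and $x\in-p+\Z b$ respectively. Both are density modules over $\Vir_b$. Take $q\in p+\Z b$, and apply Lemma 3.5 in the direction $q$. Since $d_{\pm2q}$ is a nonzero multiple of $[d_{\pm q-b},d_{\pm q+b}]$, we find that
$$V_q=d_qV_0+d_{2q}V_{-q}\subset FN,$$
and that the map
\begin{equation}
(d_{-q},d_{-q+b},d_{-q-b}):V_q\longrightarrow V_0\oplus V_b\oplus V_{-b}\tag{3.6}
\end{equation}
is injective. In particular, $V_{p+\Z b}$ is the sum of the submodules $FY$.

Each composition factor of $Y$ is a quotient of a density module, and $Q$ embeds in the graded dual of a density module. So Lemma 3.1(b) gives
$$\dim\Hom_{\Vir_b}(F'\otimes F\otimes Y,\,Q)\le l\gamma_4 .$$
The submodule $F'FY\subset N$ is a quotient of $F'\otimes F\otimes Y$. Its image in $N/N'$ is therefore a sum of at most $l\gamma_4$ copies of $Q$, and its multiplicities are at most $D'+l\gamma_4$. By (3.6), the multiplicities of $FY$ are at most $3(D'+l\gamma_4)$. This bound does not depend on $p$ or $Y$. \qed

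\medskip
For uniformly bounded modules the next lemma is essentially known ([BF], [LX]). We use the cover introduced in [BF], in a way that needs no finiteness of multiplicities at the outset. Leading coefficients are used as in [LX, Section 3].

\head{Lemma 3.7.} {\it Let $\g$ be of finite type and $V$ nontrivial. Suppose that $V$ is uniformly bounded or satisfies} (Z). {\it Then $V$ is a quotient of $\Gamma(M,\La)$ for some finite dimensional irreducible $M$. Moreover, either $V\cong\Gamma(M,\La)$, or $M$ is an exterior power of $E$ and $0\notin\supp V$. In particular,} (Z) {\it does not occur.}

\pf Since $c=0$, we may assume $\g=W[G,T]$. We proceed in three steps.

{\bf Step 1:} {\it For $\xi,\eta\in\g$, the operator $(t^x\xi)(t^{-x}\eta)$ on $V$ is a polynomial in $x\in G\cong\Z^n$, of degree bounded independently of $\xi$ and $\eta$.}

Fix $b$, and write $\xi_k=t^{kb}\xi$. Say that the pair $(\xi,\eta)$ has order $m$ if, for every $s$, the operator $\xi_k\eta_{s-k}$ is a polynomial in $k$ of degree less than $m$. The commutator $[\xi_k,\eta_{s-k}]$ has degree at most one in $k$, so this notion is symmetric for $m\ge2$. By Theorem 2.4 and Lemma 3.6, the pair $(\p,\p)$ has some order $m\ge2$.

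Suppose that $(\xi,\p)$ has order $m$, and let $\eta$ be as in (3.3). For fixed $s$, put
\begin{align*}
f(k,l)&=[\eta_{s-k-l},\,\xi_ke_l]\\
&=[\eta_{s-k-l},\xi_k]\,e_l-\bigl(y(\p)+s-k+(\beta-1)l\bigr)\xi_k\eta_{s-k}.
\end{align*}
Let $\Delta_1,\Delta_2,\Delta$ be the difference operators in the directions $(1,0)$, $(0,1)$, $(1,-1)$. The first line shows that $\Delta^mf=0$. The first term in the second line is killed by $\Delta_1^2$. Hence
$$0=\Delta^m\Delta_1^2\Delta_2f=(1-\beta)\,\Delta_1^{m+2}(\xi_k\eta_{s-k}).$$
As $\beta\neq1$ and these $\eta$ span $\g$, the pair $(\xi,\eta)$ has order $m+2$ for all $\eta\in\g$. Apply this first with $\xi=\p$, and then, by symmetry, with arbitrary $\xi$. We find that all pairs have order $m+4$. Step 1 follows by letting $b$ run over a basis of $G$.

{\bf Step 2:} {\it The cover of $V$.}

Let $\g$ act diagonally on $\g\otimes V$, and let $A$ act on the first factor. In the rest of the proof $\p,\p'$ are arbitrary elements of $T$. As operators on $\g\otimes V$ we have $[t^x\p,t^y]=y(\p)t^{x+y}$. Let $R$ be the largest $A$-submodule in the kernel of the action map $\g\otimes V\to V$. The relation just stated shows that $R$ is a $\g$-submodule. Put $\widehat V=(\g\otimes V)/R$, and let $\pi:\widehat V\to V$ be the induced surjection. The kernel of $\pi$ contains no nonzero $A$-submodule.

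The operators $\rho_\p(x)=t^{-x}\circ(t^x\p)-\p$ on $\widehat V$ commute with $A$ and preserve weights. We have
$$t^{-x}(t^x\p)(\xi\otimes v)=t^{-x}[t^x\p,\xi]\otimes v+t^{-x}\xi\otimes(t^x\p)v .$$
By Step 1, all differences in $x$ of some fixed order of this expression lie in $R$. So $\rho_\p(x)$ is a polynomial in $x$, and $\rho_\p(0)=0$.

Fix $\la\in\La$. For $m\in\widehat V_\la$ put $m(\mu)=t^{\mu-\la}m$. Then $\g$ acts by formula (2.2), and the bracket of $\g$ gives
\begin{equation}
[\rho_\p(x),\rho_{\p'}(y)]=y(\p)\bigl(\rho_{\p'}(x+y)-\rho_{\p'}(y)\bigr)-x(\p')\bigl(\rho_\p(x+y)-\rho_\p(x)\bigr).\tag{3.7}
\end{equation}
Call a subspace $M\subset\widehat V_\la$ stable if it is preserved by all $\rho_\p(x)$. If $M$ is nonzero and stable, then $AM$ is a $\g$-submodule that is not contained in $\ker\pi$, so $\pi(AM)=V$.

{\bf Step 3:} {\it Reduction to a finite dimensional $M$.}

Let $d\ge1$ be minimal such that $\rho$ has degree at most $d$ on some nonzero stable subspace, and let $M$ be such a subspace. Let $\rho^i$ be the homogeneous component of degree $i$ of $\rho$ on $M$, and let $\jj_i$ be the span of its values. Each $\jj_i$ is finite dimensional, and (3.7) gives $[\jj_i,\jj_k]\subset\jj_{i+k-1}$. If $d\ge2$, then $\jj_d$ is a nonzero abelian ideal of the Lie algebra $\sum_i\jj_i$. Put
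$$K_\mu=\{m\in M\mid\pi(m(\mu))=0\}.$$
By Step 2, $\bigcap_\mu K_\mu=0$.

Suppose first that all $K_\mu$ vanish. Then $V\cong AM$. Since $V$ is irreducible and some $V_\mu$ is finite dimensional, $M$ is irreducible and finite dimensional. If $d\ge2$, the abelian ideal $\jj_d$ therefore acts by scalars. Take the component of bidegree $(1,d)$ in (3.7) and set $y=x$. This gives
$$d\,x(\p)\rho^d_{\p'}(x)=x(\p')\rho^d_\p(x).$$
Interchanging $\p$ and $\p'$, we get $(d^2-1)x(\p)\rho^d_{\p'}(x)=0$. So $\rho^d=0$, a contradiction. Thus $d=1$, $\rho_\p$ is additive, and $V\cong\Gamma(M,\La)$.

Suppose now that $M'=\sum_\mu K_\mu$ is nonzero. It is stable by (2.2). For $m\in K_\mu$, $\nu\in\La$, $x\in G$ and $j\in\Z$, two applications of (2.2) give
$$\bigl((\mu+jx)(\p)+\rho_\p(\nu-\mu-jx)\bigr)\bigl(\mu(\p')+\rho_{\p'}(jx)\bigr)m\in K_\nu .$$
This is a polynomial in $j$. Its coefficient of $j^{2d}$ does not depend on $\nu$, so it lies in $\bigcap_\nu K_\nu=0$.

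If $d\ge2$, we obtain $\rho^d_\p(x)^2=0$ on $M'$. Then $\jj_d$ is spanned by finitely many commuting operators that are nilpotent on $M'$. Their common kernel in $M'$ is nonzero and stable, which contradicts the minimality of $d$. Hence $d=1$, and on $M'$ we have
\begin{equation}
\rho_\p(x)\rho_{\p'}(x)=x(\p)\rho_{\p'}(x).\tag{3.8}
\end{equation}
So $\jj_1$ has a basis of operators satisfying quadratic equations on $M'$. By the PBW theorem, $M'$ contains a finite dimensional irreducible stable subspace. We take it as our new $M$.

Choose a basis $x_i\in G$ of $E$, and $\p_i\in T$ with $x_i(\p_k)=\delta_{ik}$. By (3.8), the diagonal matrix units $\rho_{\p_i}(x_i)$ of $\mathfrak{gl}(E)$ act on $M$ as idempotents. Hence the highest weight of $M$ has entries $0$ and $1$, and $M$ is an exterior power of $E$.

Finally, let $0\in\La$. By (2.2) and (3.8),
$$(t^{y-x}\p)(t^x\p')\,m(0)=(t^y\p)\,(\rho_{\p'}(x)m)(0).$$
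So $\g M(0)$ is a submodule of $\Gamma(M,\La)$, and its component of weight $0$ vanishes. The same holds for its image $\g V_0$. If $V_0\ne0$, irreducibility forces $\g V_0=0$, and $V$ is trivial. Therefore $V_0=0$. \qed

\sect{\S4. Classification of irreducible weight modules\\ with a finite dimensional weight space}

We keep the irreducible weight module $V$, and first treat algebras of finite type. For a weight vector $v$ put
$$\Sigma(v)=\{x\in G\setminus\{0\}\mid\g_xv=0\}.$$
By (2.1), if $x,y\in\Sigma(v)$ and $x\ne\pm y$, then $x+y\in\Sigma(v)$. Producing a large $\Sigma(v)$ by counting dimensions is a method of [S] and [LZ], and convexity arguments for supports appear in [MZ2]. Lemma 3.4 makes both available under our weaker hypothesis.

\head{Lemma 4.1.} {\it Let $\g$ be of finite type. If $V$ is not uniformly bounded and $\dim V_\la<\infty$ for some $\la\in\La$, then $V_\nu=0$ for some regular $\nu\in\La$.}

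\pf Since (Z) does not occur, we may assume that $\la$ is regular. By Lemma 3.4 there are distinct nonzero generators $b_1,\dots,b_r$ of $G$, with $r\ge2$, such that all $V_{\la+b_i}$ are finite dimensional. Put $b_0=0$, and choose $\mu$ with
$$\dim V_\mu>\dim T\cdot\sum_{i=0}^r\dim V_{\la+b_i}.$$
Then some nonzero $v\in V_\mu$ has $\Sigma(v)\supset S$, where $S=\{\la+b_i-\mu\mid0\le i\le r\}$. The set $S$ generates $G$ and has at least three elements.

Choose an injective homomorphism $f:G\to\R$. After changing its sign if necessary, there are $p,q\in S$ with $0<f(p)<f(q)$. Then $q+\Z_+p\subset\Sigma(v)$, so $f$ is unbounded above on $\Sigma(v)$. Take $y\in\Sigma(v)$ with $f(y)>|f(s)|$ for all $s\in S$. The set $S'=\{y\}\cup(y+S)$ lies in $\Sigma(v)$ and generates $G$, and $f$ is positive on it. Take $y'\in\Sigma(v)$ with $f(y')>\max f(S')$. Then
$$y'+\sum_{s\in S'}\Z_+s\subset\Sigma(v).$$
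Put $b=\sum_{s\in S'}s$. For each $x\in G$ it follows that $\g_{x+kb}v=0$ for all large $k$. The vectors with this property form a submodule, so every vector of $V$ has it.

Consider the line $N=V_{\la+\Z b}$. All its nonzero weight vectors are singular. By Theorems 2.3 and 2.2, its irreducible subquotients are highest weight modules. Suppose that $N_{\la+kb}\ne0$ for arbitrarily large $k$. Then, by Lemma 2.6, infinitely many nonisomorphic irreducible subquotients have $\la$ as a weight. This is impossible, as $\dim N_\la<\infty$. So we can take $\nu=\la+kb$ with $k$ large. \qed

\head{Lemma 4.2.} {\it Let $\g$ be of finite type, $V$ nontrivial, and $V_\la=0$ for a regular $\la\in\La$. Then there is a nonzero homomorphism $\ell:G\to\R$ such that $\ell(\mu-\la)$ is bounded above for $\mu\in\supp V$ and bounded below for $\mu\in\La\setminus\supp V$.}

\pf Put $H=\La\setminus\supp V$, and identify $G$ with $\Z^n$. Suppose that no nonzero $\ell$ is bounded below on $H-\la$. Take a nonzero $v\in V_\mu$. Then $\Sigma(v)\supset H-\mu$, so the convex hull of $\Sigma(v)$ is $\R^n$. By Lemma 3.4, $H$ contains one of $\la\pm a$ for all but finitely many $a$, so $\Sigma(v)$ generates the group $G$.

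Choose a finite set $S\subset\Sigma(v)$ which generates $G$ and has $0$ in the interior of its convex hull. Then $S$ generates $G$ as a semigroup. Write each of the unit vectors $\pm\epsilon_i$ as a sum of elements of $S$. Adding these summands one at a time, we see that for a large enough box $B$ centred at $0$,
$$y\in\Sigma(v)\setminus B\quad\text{implies}\quad y\pm\epsilon_i\in\Sigma(v).$$
The lattice graph $\Z^n\setminus B$ is connected if $n\ge2$ and has two components if $n=1$. In both cases every component meets $\Sigma(v)$. So $\Sigma(v)$ is cofinite in $G$, and $\g v=0$, a contradiction.

Thus some $\ell\ne0$ is bounded below on $H-\la$. If $\ell(a)$ is large, then $\la-a\in\supp V$ and $a$ is not exceptional. So $V_{\la+a}=0$ by Lemma 3.4. \qed

\head{Lemma 4.3.} {\it Let $\g$ be of finite type, $V$ nontrivial, and $0<\dim V_\la=D<\infty$. Then $V\cong L(P,X)$, where}

(a) {\it the multiplicities of $X$ are at most $D$;}

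(b) {\it every chain $\la\prec\mu_1\prec\cdots\prec\mu_k$ in $\La$ with $\mu_k\in\supp V$ has $k\le\kappa(D)+1$;}

(c) {\it $P=\{a\in G\mid\sup_{k\in\N}\dim V_{\la-ka}=\infty\}$.}

\pf Put $\kappa=\kappa(D)$. We construct $P$ and $X$ satisfying (a) and (b) by induction on $\rank G$. If $V$ is uniformly bounded, take $P=\emptyset$. Then (a) follows from Lemmas 2.7(a) and 3.7. Otherwise Lemmas 4.1 and 4.2 give $\ell\ne0$ such that $\ell(\mu-\la)$ is bounded above on $\supp V$.

If $G=\Z b$ with $\ell(b)>0$, then $V=L(\N b,X)$ with $\dim X=1$. By the choice of $\p_0$, the $\Vir_b$-module generated by $X$ has a nontrivial irreducible highest weight quotient. So (b) follows from Lemma 2.6.

Let $\rank G\ge2$, and let $b\in G$ be any element with $\ell(b)>0$. We claim that $d_{-b}$ is injective on $V$. For $y\notin\Z b$ we have $[d_{-b},\g_{y+b}]=\g_y$. Indeed, the corresponding endomorphism of $T$ has its eigenvalues among $(y+b)(\p_0)$ and $(y+2b)(\p_0)$, which are nonzero. A weight vector $w$ is killed by $\g_{y+kb}$ for large $k$. So $d_{-b}w=0$ implies $\g_yw=0$ for all $y\notin\Z b$. These spaces generate $\g$, so $w=0$. This proves the claim, and hence
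\begin{equation}
\dim V_\nu\le D\quad\text{whenever }\ell(\nu-\la)>0.\tag{4.1}
\end{equation}

Let $\mu\in\supp V$, and let $w\neq0$ be a vector of highest weight in the line $V_{\mu+\Z b}$. If $e_0w=0$ and $c=0$, then $e_{-1}w$ is also a nonzero highest weight vector for $\Vir_b$. So $w$ or $e_{-1}w$ generates a module with a nontrivial irreducible highest weight quotient. Lemma 2.6 gives $\dim V_{\mu-(\kappa+1)b}>D$. By (4.1),
\begin{equation}
\ell(\mu-\la)\le(\kappa+1)\,\ell(b)\qquad(\mu\in\supp V,\ \ell(b)>0).\tag{4.2}
\end{equation}

Put $P_1=\{x\in G\mid\ell(x)>0\}$ and $G_1=\ker\ell$. Suppose that $\ell(\mu-\la)>0$ for some weight $\mu$. Then $\ell(G)$ is discrete by (4.2), so $\supp V$ has a maximal element for $P_1$. We take $P=P_1$, and (a) and (b) follow from (4.1) and (4.2).

Otherwise $V\cong L(P_1,V_{\la+G_1})$. If $G_1=0$, we take $P=P_1$. If $G_1\ne0$, induction gives $V_{\la+G_1}\cong L(P',X)$ over $\g_{G_1}$, and we take $P=P_1\cup P'$. This proves (a) and (b).

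We turn to (c). If $a\in P$, then by Lemma 2.7(b) the support of the line $V_{\la+\Z a}$ is infinite, and by (b) it is bounded above. So the line has a nontrivial irreducible highest weight subquotient, and the supremum is infinite by Lemma 2.6. If $a\in-P$, then $V_{\la-ka}=0$ for large $k$ by (b). The other $V_{\la-ka}$ are finite dimensional, by (4.1) or, in the rank one case, by the PBW theorem. So the supremum is finite.

It remains to show that $V_{\la+G_0}$ is uniformly bounded. This is clear if $G_0=0$ or $\la\in\supp X$. Otherwise we use the argument of [BZ]. By (b), $G/G_0$ has a least positive element $b+G_0$, and $\supp X\subset\la+kb+G_0$ for some $k\geq1$. By Lemma 3.7, $c=0$ and there is a surjection $\pi:\Gamma(M,\la+kb+G_0)\to X$ with $\dim M<\infty$. For $j\geq1$, the spaces $\g_{\pm jb+G_0}$ lie in the subalgebras generated by $\g_{\pm b+G_0}$. Hence, for $\nu\in\la+G_0$, the space $V_\nu$ is spanned by the values of the functions
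$$f(x_1,\dots,x_k)=(t^{x_1-b}\p_1)\cdots(t^{x_k-b}\p_k)\,\pi\bigl(m(\nu+kb-x_1-\cdots-x_k)\bigr)$$
on $G_0^k$, where the $\p_i$ and $m$ run over bases of $T$ and $M$.

Let $u$ be a product of $k$ homogeneous elements of $\g_{b+G_0}$. Commuting $u$ to the right and using (2.2), we see that $uf$ is a polynomial function of degree at most $2k$. Since $V$ is irreducible, no nonzero vector of $V_\nu$ is killed by all such $u$. So $f$ itself is a polynomial of degree at most $2k$. This bounds $\dim V_\nu$ independently of $\nu$. \qed

\medskip
We can now remove all restrictions on $G$ and $T$.

\head{Theorem 4.4.} {\it Let $\g$ be any algebra $\Vir[G]$ or $W[G,T]$. An irreducible weight $\g$-module $V$ has a nonzero finite dimensional weight space if and only if $V\cong L(P,X)$ for a positive cone $P$ and an irreducible uniformly bounded $\g_{G_0}$-module $X$. If $V$ is nontrivial, it determines $P$ and the isomorphism class of $X$.}

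\pf The weight spaces of $X$ are weight spaces of $L(P,X)$, which gives one implication. For the converse we may assume that $V$ is nontrivial. Let $0<\dim V_\la=D<\infty$.

Consider the pairs $\sigma=(G',T')$, where $G'\subset G$ is a nonzero finitely generated subgroup, and $T'\subset T$ is a finite dimensional subspace separating the elements of $G'$. The corresponding subalgebras $\g^\sigma$ are of finite type, and they form a directed family with union $\g$. Write $U^\sigma_x$ for the component of degree $x$ of $U(\g^\sigma)$.

By Burnside's theorem, $U(\g)_0$ maps onto $\mathrm{End}\,V_\la$. So does $U^\sigma_0$ for large $\sigma$. For such $\sigma$, the module $U(\g^\sigma)V_\la$ has a unique irreducible quotient $V^\sigma$, and $V^\sigma_\la=V_\la$. For $x\in G'$, the dimension of $V^\sigma_{\la+x}$ is the rank of the natural map
$$U^\sigma_x\otimes V_\la\longrightarrow\Hom(U^\sigma_{-x},V_\la).$$
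The same formula holds for $V$, with $U(\g)$ in place of $U(\g^\sigma)$. Therefore
\begin{equation}
\dim V^\sigma_\mu\ \text{ is nondecreasing in }\sigma,\qquad\sup_\sigma\dim V^\sigma_\mu=\dim V_\mu\ \text{ in }\Z_+\cup\{\infty\}.\tag{4.3}
\end{equation}
In particular, for large $\sigma$ the module $V^\sigma$ has at least two weights, so it is nontrivial. Lemma 4.3 then gives $V^\sigma\cong L(P_\sigma,X_\sigma)$.

By (4.3) and Lemma 4.3(c), the sets $P_\sigma$ increase with $\sigma$. Let $P$ be their union. On any finite subset of $G$ it agrees with $P_\sigma$ for large $\sigma$. Hence $P$ is a positive cone, and the bound of Lemma 4.3(b) holds for $V$ and $P$. So $\supp V$ has a maximal element $\mu$, and $V\cong L(P,X)$ with $X=V_{\mu+G_0}$.

For large $\sigma$, $\mu$ is a maximal weight of $V^\sigma$, and so a weight of $X_\sigma$. An element $x\in G_0\cap G'$ does not lie in $\pm P_\sigma$, so $\dim V^\sigma_{\mu+x}\le D$ by Lemma 4.3(a). By (4.3), the multiplicities of $X$ are at most $D$.

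For uniqueness, let $V=L(P,X)$ be nontrivial with $X$ uniformly bounded. By Lemma 2.7(b), an element $a$ lies in $P$ if and only if there is $\nu\in\supp V$ with $\nu+ka\notin\supp V$ for all large $k$. So $V$ determines $P$. Finally, $X$ is the sum of the weight spaces of the maximal weights. \qed

\medskip
The next theorem allows the finite dimensional weight space to be zero.

\head{Theorem 4.5.} {\it Let $\g$ be $\Vir[G]$, or $W[G,T]$ with $\dim T<\infty$, where $G$ is arbitrary. Let $V$ be an irreducible weight $\g$-module with $\dim V_\la<\infty$ for some $\la\in\La$. Then $V$ is uniformly bounded or cut.}

\pf Assume that $V$ is not uniformly bounded. If $V$ has a nonzero finite dimensional weight space, then $V\cong L(P,X)$ with $P\ne\emptyset$. Ordering $G_0$ refines $\prec$ to a total order on $G$, for which $\supp V$ is bounded above. So we may assume that all multiplicities are zero or infinite. There are two cases.

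{\bf Case 1:} {\it $V_\la=0$ for a regular $\la\in\La$.}

Let $B$ be the set of all $b$ which are not exceptional for $\la$ and satisfy $\la-b\in\supp V$. Let $b\in B$, and choose $\p$ with $h(\la)\notin\{0,\pm1\}$. By Lemma 3.3(a), $V_{\la-b}$ is killed by $e_1$ and $e_2$, and $e_0$ acts on it by a nonzero scalar. By Lemma 2.6, $\la-kb\in\supp V$ for large $k$. By Lemma 3.4, $\la+kb\notin\supp V$ for large $k$.

Suppose that $b_1+\cdots+b_r=0$ with $r\geq1$ and $b_i\in B$. Let $G'$ be the group generated by the $b_i$. Choose an irreducible $\g_{G'}$-subquotient of $V_{\la+G'}$ having the weight $\la-b_1$. It is nontrivial, so Lemma 4.2 applies to it and gives a nonzero $\ell:G'\to\R$. Since $\la+kb_i$ is not a weight for large $k$, we have $\ell(b_i)\ge0$ for all $i$. These numbers have sum zero, so $\ell=0$, a contradiction.

Thus the semigroup generated by $B$ does not contain $0$. Every partial order on a torsion-free abelian group extends to a total order ([F, Chapter III]). So there is a total order on $G$ for which $B$ is positive. All but finitely many weights of $V$ are then smaller than $\la$, and $V$ is cut.

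{\bf Case 2:} {\it Condition} (Z) {\it holds and $V_0=0$.}

We show that this is impossible. Fix $0\ne q\in G$. Let $J\subset U(\g)_0$ be the common annihilator of the spaces $\Gamma(\bigwedge^iE,G)_q$, $0\le i\le\dim E$. It is an ideal of finite codimension. Take $0\ne v\in V_q$. Since $V_q$ is an infinite dimensional irreducible $U(\g)_0$-module, we have $Jv=V_q$. So $uv=v$ for some $u\in J$.

Choose a finitely generated subgroup $G'$ which contains $q$, spans $E$, and satisfies $u\in U(\g_{G'})$. Let $\overline V$ be an irreducible quotient of $U(\g_{G'})v$. Then $\overline V$ is nontrivial, $\overline V_0=0$, and $u\overline V_q\ne0$.

If $\overline V$ were not uniformly bounded, Lemmas 4.1 and 4.2 would give $b\in G'$ with $\overline V_{kb}=0$ and $\overline V_{-kb}\ne0$ for large $k$. But by Lemma 3.5, the irreducible subquotients of $V_{\Z b}$ are trivial or of intermediate series. So $\overline V$ is uniformly bounded. By Lemma 3.7 it is a quotient of some $\Gamma(\bigwedge^iE,G')\subset\Gamma(\bigwedge^iE,G)$. Hence $u\overline V_q=0$, a contradiction. \qed

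\head{Remark.} Theorem 4.5 fails without the hypothesis $\dim T<\infty$. Let $\g=\bigcup_nW_n$, so that $G=\bigcup_n\Z^n$. For $n\ge2$, the exact $2$-forms on the $n$-torus form an irreducible $W_n$-module with support $\Z^n\setminus\{0\}$ and multiplicities $n-1$ (see [BF]). Their union is an irreducible $\g$-module with support $G\setminus\{0\}$ and infinite multiplicities.

\medskip
Lemmas 4.1 and 4.2, applied to $W_n$, give the conjecture of [MZ2].

\head{Corollary 4.6.} {\it The support of an irreducible mixed $W_n$-module lies in an affine half-space of its weight coset. In particular, it is neither a full coset of $\Z^n$ nor $\Z^n\setminus\{0\}$.}

\medskip
We finish with the explicit classification for the generalized Virasoro algebras.

\head{Theorem 4.7.} {\it Let $G$ be any nonzero subgroup of $\C$. The nontrivial irreducible weight $\Vir[G]$-modules with a nonzero finite dimensional weight space are exactly the following:}

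(a) {\it the modules of intermediate series (here $G_0=G$);}

(b) {\it the nontrivial irreducible highest weight modules, for all total orders on $G$ (here $G_0=0$);}

(c) {\it the modules $L(P,V'(\alpha,\beta,G_0))$, for all $\alpha,\beta\in\C$, all subgroups $0\ne G_0\ne G$, and all total orders on $G/G_0$.}

{\it Let $V$ be one of these modules, and let $\mu$ be a maximal weight. For $\nu\in\supp V$, the space $V_\nu$ is finite dimensional if and only if the interval from $0$ to $\mu-\nu$ in $G/G_0$ is finite. In particular, $V$ is a Harish-Chandra module if and only if $G/G_0$ is zero or isomorphic to $\Z$.}

\pf The list follows from Theorems 4.4 and 2.5. If $\dim V_\nu<\infty$, the interval is finite, by the bound on chains in the proof of Theorem 4.4 and the uniqueness of $P$.

Conversely, let the interval be finite. If $\nu\in\mu+G_0$, then $\dim V_\nu=1$. Otherwise $G/G_0$ has a least positive element $b+G_0$, and $\nu\in\mu+G_1$, where $G_1=G_0\oplus\Z b$. The set $P\setminus G_1$ is a positive cone for which $\mu$ is maximal. So $V_{\mu+G_1}$ is irreducible over $\Vir[G_1]$, and it equals $L(P\cap G_1,V_{\mu+G_0})$. This is a Harish-Chandra module, by the PBW theorem if $G_0=0$ and by Theorem 2.5 if $G_0\ne0$.

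The last assertion follows from Lemma 2.7(b), since a totally ordered abelian group whose intervals are all finite is cyclic. \qed

\sect{REFERENCES}

{\small Numbered statements in [BF], [LX] and [MZ1] refer to the arXiv versions, and those in [GLZ] to the arXiv version of July 2006.}

\begin{description}
\item{[BF]} Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} 720 (2016), 199--216; arXiv:1304.5458.

\item{[BZ]} Y. Billig and K. Zhao, Weight modules over exp-polynomial Lie algebras, {\it J. Pure Appl. Algebra} 191 (2004), 23--42.

\item{[DZ]} D. \v Z. Djokovi\'c and K. Zhao, Derivations, isomorphisms, and second cohomology of generalized Witt algebras, {\it Trans. Amer. Math. Soc.} 350 (1998), 643--664.

\item{[F]} L. Fuchs, {\it Partially ordered algebraic systems}, Pergamon Press, Oxford, 1963.

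\item{[FF]} B. Feigin and D. Fuchs, Homology of the Lie algebra of vector fields on the line, {\it Funct. Anal. Appl.} 14 (1980), 201--212.

\item{[FKK]} B. Feigin, A. Kanel-Belov and A. Khoroshkin, On Noetherianity of tensor modules and homology of subalgebras of vector fields, arXiv:2211.08510.

\item{[GLZ]} X. Guo, R. Lu and K. Zhao, Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras, {\it Proc. Edinb. Math. Soc.} 55 (2012), 697--709.

\item{[HWZ]} J. Hu, X. Wang and K. Zhao, Verma modules over generalized Virasoro algebras $\Vir[G]$, {\it J. Pure Appl. Algebra} 177 (2003), 61--69.

\item{[K]} N. Kawamoto, Generalizations of Witt algebras over a field of characteristic zero, {\it Hiroshima Math. J.} 16 (1986), 417--426.

\item{[LX]} R. L\"u and Y. Xue, Classification of simple Harish-Chandra modules over the generalized Witt algebras, arXiv:2308.02822.

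\item{[LZ]} R. Lu and K. Zhao, Classification of irreducible weight modules over higher rank Virasoro algebras, {\it Adv. Math.} 206 (2006), 630--656.

\item{[M]} V. Mazorchuk, Classification of simple Harish-Chandra modules over $\Q$-Virasoro algebra, {\it Math. Nachr.} 209 (2000), 171--177.

\item{[Ma]} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\it Invent. Math.} 107 (1992), 225--234.

\item{[MP]} C. Martin and A. Piard, Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac, {\it Comm. Math. Phys.} 137 (1991), 109--132.

\item{[MZ1]} V. Mazorchuk and K. Zhao, Classification of simple weight Virasoro modules with a finite-dimensional weight space, {\it J. Algebra} 307 (2007), 209--214; arXiv:math/0507195.

\item{[MZ2]} V. Mazorchuk and K. Zhao, Supports of weight modules over Witt algebras, {\it Proc. Roy. Soc. Edinburgh Sect. A} 141 (2011), 155--170; arXiv:0906.0947.

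\item{[PZ]} J. Patera and H. Zassenhaus, The higher rank Virasoro algebras, {\it Comm. Math. Phys.} 136 (1991), 1--14.

\item{[S]} Y. Su, Classification of Harish-Chandra modules over the higher rank Virasoro algebras, {\it Comm. Math. Phys.} 240 (2003), 539--551.
\end{description}

\end{document}
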